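# Distributive semilattices are direct limits of finite Boolean ones: a proof by relative primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, directly from the definitions, that every distributive join-semilattice is a direct limit of finite Boolean semilattices. It uses one lemma, proved by a counting induction, and writes down the whole direct system by one formula. The same proof covers the versions with 0 and 1. As applications we obtain Bergman's theorem, its analogues for dimension groups and AF algebras, and the Ershov–Pudlák lemma.

## 1. Introduction

All semilattices are nonempty join-semilattices. A semilattice $S$ is *distributive* if, whenever $s\le x\vee y$, there are $x'\le x$ and $y'\le y$ with $s=x'\vee y'$. A finite semilattice is *Boolean* if it is isomorphic to the power set of a finite set under union.

We prove the main theorem of Goodearl and Wehrung [GW, Theorem 6.6], together with its refinements [GW, Corollary 6.7].

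**Theorem A.** *Every distributive semilattice $S$ is the direct limit, over a directed partially ordered set, of finite Boolean semilattices and join-homomorphisms. If $S$ has a least element, a greatest element, or both, then all the maps can be chosen to preserve them. If $S$ is countable, the system can be chosen to be a sequence.*

### Previous proofs

I know of three routes to this theorem.

1. **Flatness.** The theorem is due to Bulman-Fleming and McDowell [BM, Theorem 3.1]. Their proof relies on Shannon's categorical version of Lazard's theorem [Sh]. See [GPW, §1] for the history.

2. **The triangle lemma.** Goodearl and Wehrung give a self-contained proof. They solve systems of inequalities, deduce an extension theorem for homomorphisms, and combine it with a Boolean embedding to get a factorization lemma [GW, 6.1–6.5]. They then build the direct system by a recursion over finite sets, using coproducts [GW, Lemma 3.4]. A further argument handles 0 and 1.

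3. **Finite distributive subsemilattices.** The shortest derivation I know starts from the Ershov–Pudlák lemma ([Er]; [Pu, Fact 4]): $S$ is the directed union of its finite distributive subsemilattices $D$. By Birkhoff's representation, each $D$ is a retract of the power set of its set $J(D)$ of join-irreducibles. An inclusion $D\subseteq D'$ then gives the transition map $X\mapsto\{p\in J(D'):p\le\bigvee X\}$. For this construction see Růžička [Ru, §1] and its description in [We, §1]. Here the difficulty lies in the Ershov–Pudlák lemma. A standard proof of that lemma passes to the ideal lattice of $S$, uses the finiteness of finitely generated distributive lattices, and then chooses compatible representatives in $S$ for the join-irreducibles of a finite lattice of ideals.

### What is new

The theorem and the applications are known. The contribution is the proof, which to my knowledge is new.

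We keep the form of the transition maps in route 3, but remove the need for distributive subsemilattices. For $X\mapsto\{b\in B:b\le\bigvee X\}$ to preserve unions of subsets of $A$, the elements of $B$ need only be prime *with respect to joins of elements of $A$*. No primeness is required among the elements of $B$ themselves. Such relative primes are found by splitting elements until no further splitting is needed.

Thus one short lemma replaces both the Ershov–Pudlák lemma and Birkhoff's representation. The proof uses no ideal lattice, extension theorem, coproduct or Lazard-type criterion, and the general direct system is defined without recursion. Section 2 contains the entire proof and quotes no result. Sections 3 and 4 are applications.

## 2. Proof of Theorem A

Let $S$ be distributive. All joins in this section are over nonempty finite sets. Iterating the definition gives:

$$\text{if } s\le\bigvee X,\text{ then } s=\bigvee_{x\in X}s_x\ \text{ for some elements } s_x\le x. \tag{1}$$

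Applying the definition to $s\le s\vee t$ gives a common lower bound of $s$ and $t$. Hence every finite subset of $S$ has a lower bound.

Let $F\subseteq S$ be finite. Call $s\in S$ **$F$-prime** if, for every nonempty $X\subseteq F$,

$$s\le\bigvee X\quad\Longrightarrow\quad s\le x\ \text{ for some }x\in X.$$

**Lemma.** *Every $s\in S$ is a finite join of $F$-prime elements.*

*Proof.* Induct on $n(s)=|\{x\in F:s\nleq x\}|$. If $s$ is $F$-prime, we are done. Otherwise $s\le\bigvee X$ for some nonempty $X\subseteq F$ such that $s\nleq x$ for all $x\in X$. Write $s=\bigvee_{x\in X}s_x$ as in (1). Since $s_x\le s$ and $s_x\le x$, while $s\nleq x$, we have $n(s_x)<n(s)$. Apply the induction hypothesis to each $s_x$. ∎

**The objects.** A *stage* is a finite subset $A\subseteq S$ that has a least element. It need not be closed under joins. Put

$$P(A)=\{X\subseteq A:\min A\in X\}.$$

Under union this is a finite Boolean semilattice, and $\bigvee\colon P(A)\to S$ is a homomorphism.

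For nonempty finite sets $A,B\subseteq S$, write $A\prec B$ if

* **(a)** every element of $A$ is a join of elements of $B$, and
* **(b)** every element of $B$ is $A$-prime.

The Lemma gives:

$$\text{for every nonempty finite }F\subseteq S\text{ there is a stage }B\text{ with }F\prec B. \tag{2}$$

Indeed, write each element of $F$ as a finite join of $F$-primes. Let $B$ consist of all these primes and a common lower bound $z$ of them. The element $z$ is $F$-prime because it lies below every element of $F$.

**The maps.** For stages $A\prec B$ and nonempty $X\subseteq A$, define

$$f_{AB}(X)=\Big\{b\in B:b\le\bigvee X\Big\}=\bigcup_{x\in X}\{b\in B:b\le x\}. \tag{3}$$

The second equality is (b), and it shows that $f_{AB}$ preserves unions. By (a), the set $f_{AB}(X)$ contains $\min B$, and

$$\bigvee f_{AB}(X)=\bigvee X. \tag{4}$$

So $f_{AB}\colon P(A)\to P(B)$ is a homomorphism that commutes with the maps to $S$.

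Suppose $A\prec B\prec C$ are stages. Then $A\prec C$. Condition (a) is clear. For (b), let $c\in C$ and $c\le\bigvee X$ with $X\subseteq A$. Since $c$ is $B$-prime, (4) gives $c\le b$ for some $b\in f_{AB}(X)$, and (3) gives $b\le x$ for some $x\in X$. Moreover, $f_{BC}\circ f_{AB}=f_{AC}$, by (4) and the first expression in (3).

**The limit.** Let $I$ be the set of pairs $(A,m)$, where $A$ is a stage and $m\in\mathbb N$. Define

$$(A,m)<(B,n)\iff A\prec B\ \text{ and }\ m<n.$$

This is a strict partial order. It is directed by (2), because $A\cup A'\prec B$ implies $A\prec B$ and $A'\prec B$. Assign $P(A)$ to $(A,m)$. Use $f_{AB}$ as the transition map for $(A,m)<(B,n)$, and the identity for equal indices. This is a direct system, and by (4) the maps $\bigvee$ induce a homomorphism

$$\pi\colon\varinjlim P(A)\longrightarrow S.$$

It is surjective: any $s\in S$ belongs to some stage $A$, and $s=\bigvee\{\min A,s\}$.

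It is injective: any two elements of the limit have representatives $X,Y$ at a common index $(A,m)$. If $\bigvee X=\bigvee Y$, then (3) gives $f_{AB}(X)=f_{AB}(Y)$ at any larger index $(B,n)$, and such an index exists by (2).

Thus $\pi$ is an isomorphism.

**Bounds.** If $S$ has a least element $0$, use only stages containing $0$, taking $z=0$ in (2). Then $f_{AB}(\{0\})=\{0\}$ and $\bigvee\{0\}=0$. If $S$ has a greatest element $1$, use only stages with $\bigvee A=1$. This property passes from $A$ to $B$ whenever $A\prec B$, and it gives $f_{AB}(A)=B$. The argument above is unchanged under either restriction or both.

**Sequences.** Suppose $S=\{s_0,s_1,\dots\}$. Start with any permitted stage $A_0$, and use (2) to choose permitted stages with $A_n\cup\{s_n\}\prec A_{n+1}$. Each $s_n$ is the join of a member of $P(A_{n+1})$, and members of $P(A_n)$ with equal joins have equal images in $P(A_{n+1})$. Hence $S\cong\varinjlim_n P(A_n)$. This proves Theorem A. ∎

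**Example.** The chain $S=\{0<1<2\}$ satisfies $S\prec S$. The map $f_{SS}$ fixes the atom $\{0,1\}$ of $P(S)$ and sends the atom $\{0,2\}$ to $S$. Iterating it gives the system of [GW, Example 6.8].

## 3. The countable representation theorems

The sequence above also gives the countable representation theorems of [GW]. Part (i) below is [GW, Theorem 5.2], part (ii) is Bergman's theorem [Be], and part (iii) is [GW, Theorem 9.1]. The block-diagonal lifting used for (ii) and (iii) is that of [GW, §§8–9]. Here the Bratteli diagram is explicit: its vertices are elements of $S$, and there is an edge from $a$ at one level to $b$ at the next exactly when $b\le a$.

Write $\operatorname{Id}S$ for the lattice of ideals of $S$, that is, of nonempty lower subsets closed under joins. The distributive algebraic lattices with countably many compact elements are, up to isomorphism, exactly the lattices $\operatorname{Id}S$ for countable distributive semilattices $S$ with 0 [Gr, §§II.3, II.5].

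A *dimension vector space* is a directed partially ordered $\mathbb Q$-vector space $E$ with the Riesz interpolation property. For $u,u'\in E^+$, write $u\propto u'$ if $u\le ku'$ for some positive integer $k$. The *maximal semilattice quotient* of $E^+$ is obtained by identifying $u$ and $u'$ when $u\propto u'\propto u$.

**Corollary B.** *Let $S$ be a countable distributive semilattice with $0$, and let $K$ be a field.*

*(i) $S$ is isomorphic to the maximal semilattice quotient of $E^+$ for a countable dimension vector space $E$.*

*(ii) $\operatorname{Id}S$ is isomorphic to the lattice of two-sided ideals of a locally matricial $K$-algebra of countable dimension.*

*(iii) $\operatorname{Id}S$ is isomorphic to the lattice of closed ideals of an AF C\*-algebra.*

*If $S$ has a greatest element, then $E$ can be chosen to have an order-unit, and the algebras can be chosen unital.*

*Proof.* Take the sequence $(A_n)$ of Section 2, respecting $0$, and also $1$ if it exists. Put $V_n=A_n\setminus\{0\}$, and now allow $\bigvee\varnothing=0$. For $X\subseteq V_n$, put

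$$f_n(X)=\{b\in V_{n+1}:b\le a\text{ for some }a\in X\}.$$

Every element of $S$ is the join of a subset of some $V_n$. By (3) and (4),

$$\bigvee f_n(X)=\bigvee X,\qquad\quad \bigvee X\le\bigvee Y\ \Longrightarrow\ f_n(X)\subseteq f_n(Y). \tag{5}$$

If $S$ has a greatest element, then $f_n(V_n)=V_{n+1}$. Below, $\operatorname{supp}$ denotes the set of indices of the nonzero coordinates.

(i) Order $\mathbb Q^{V_n}$ coordinatewise, and let $E$ be the direct limit under the positive linear maps

$$g_n(u)_b=\sum_{a\in V_n,\ a\ge b}u_a\qquad(b\in V_{n+1}).$$

Directedness and interpolation pass to direct limits, so $E$ is a countable dimension vector space. For $u\ge0$ we have $\operatorname{supp}g_n(u)=f_n(\operatorname{supp}u)$. Hence, by (5), $v(u)=\bigvee\operatorname{supp}u$ defines a surjective monoid homomorphism $E^+\to S$.

If $u\propto u'$, then $v(u)\le v(u')$. Conversely, if $v(u)\le v(u')$, then by (5) the two elements have positive representatives at a common level with $\operatorname{supp}u\subseteq\operatorname{supp}u'$. Thus $u\propto u'$. So $v$ induces the required isomorphism, and any $u\in E^+$ with $v(u)=1$ is an order-unit.

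(ii) Put $d_0(a)=1$ for $a\in V_0$, and define

$$d_{n+1}(b)=\max\Big(1,\sum_{a\in V_n,\ a\ge b}d_n(a)\Big),\qquad R_n=\prod_{a\in V_n}M_{d_n(a)}(K).$$

Define $\varphi_n\colon R_n\to R_{n+1}$ by letting $\varphi_n(r)_b$ be the block-diagonal matrix with blocks $r_a$ for $a\ge b$, in a fixed order. If there is no such $a$, let $\varphi_n(r)_b=0$. Then $\operatorname{supp}\varphi_n(r)=f_n(\operatorname{supp}r)$. By (5), and because $0\notin V_n$, the homomorphism $\varphi_n$ is injective. It is unital if $S$ has a greatest element.

Let $R=\bigcup_nR_n$. Again $v(r)=\bigvee\operatorname{supp}r$ defines a surjection $R\to S$. We have $v(r-r')\le v(r)\vee v(r')$, and $v(rr')$ lies below both $v(r)$ and $v(r')$. So $v^{-1}(J)$ is an ideal of $R$ for every $J\in\operatorname{Id}S$.

Conversely, let $H$ be an ideal of $R$. Matrix algebras over $K$ are simple, so $H\cap R_n$ consists of all elements supported in some fixed subset of $V_n$. In particular, $v(H)$ is closed under joins. If $r'\in H$ and $v(r)\le v(r')$, then (5) gives $\operatorname{supp}r\subseteq\operatorname{supp}r'$ at some level, so $r\in H$. As $v$ is surjective, it follows that $v(H)\in\operatorname{Id}S$ and $H=v^{-1}(v(H))$. Thus $J\mapsto v^{-1}(J)$ and $H\mapsto v(H)$ are mutually inverse order isomorphisms.

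(iii) Take $K=\mathbb C$. The maps $\varphi_n$ are injective \*-homomorphisms, so the completion of $R$ is an AF algebra, unital if $R$ is. We use Bratteli's description of ideals [Br, §3] (see also [Da, §III.4]): if $R$ is the union of an increasing sequence of finite-dimensional C\*-algebras, then intersection with $R$ is an order isomorphism from the closed ideals of its completion onto the ideals of $R$. Now apply (ii). ∎

## 4. The Ershov–Pudlák lemma

We did not need finite distributive subsemilattices. Their existence follows from (2) by one further step, which turns relative primes into primes of a subsemilattice.

**Corollary C** (Ershov, Pudlák). *Every nonempty finite subset $F$ of a distributive semilattice lies in a finite distributive subsemilattice.*

*Proof.* Choose a stage $B$ with $F\prec B$. For $b\in B$, put

$$U(b)=\{x\in F:b\le x\},\qquad b^*=\bigvee\{c\in B:U(c)\supseteq U(b)\}.$$

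Then $b\le b^*$, and $b^*\le x$ for every $x\in U(b)$. Also, $U(b)\supseteq U(c)$ implies $b^*\le c^*$. Let $T$ be the finite subsemilattice generated by the elements $b^*$. Its least element is $(\min B)^*$. It contains $F$, since $x=\bigvee\{b^*:b\in B,\ b\le x\}$ for $x\in F$.

Suppose $b^*\nleq c_i^*$ for $i=1,\dots,k$. Choose $x_i\in U(c_i)\setminus U(b)$. Since $b$ is $F$-prime, $b\nleq\bigvee_ix_i$. But $b\le b^*$ and $c_i^*\le x_i$, so $b^*\nleq\bigvee_ic_i^*$. Hence every generator $b^*$ is join-prime in $T$.

Now let $t\le u\vee w$ in $T$, and write $t$ as a join of generators. Each of them lies below $u$ or below $w$. Grouping them accordingly, and using $\min T$ for an empty group, gives $t=u'\vee w'$ in $T$ with $u'\le u$ and $w'\le w$. ∎
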